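\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rev}{rev}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\Ind}{Ind}

\title[$K$-theoretic double Edelman--Greene coefficients]
{A positive formula for the $K$-theoretic double Edelman--Greene
coefficients in types A, B and C}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chou and Yu found a positive combinatorial formula for the double
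Edelman--Greene coefficients, in which every root occurs at most once or
twice according to its type. We prove such a formula in equivariant
$K$-theory, for every Weyl group element in types A, B and C. In type A
this gives a combinatorial proof of a conjecture of Lam, Lee and Shimozono,
first settled geometrically by Anderson, and adds degree bounds to it. In
types B and C the positivity itself appears to be new. The formula is a sum
over juggling patterns and chains of marked permutations. The proof slices a
generating function in the $0$-Hecke algebra, and then removes the signs
created by Demazure operators with a sorting procedure.
\end{abstract}

\maketitle

\section{Introduction}
\label{S: Intro}

We give a subtraction-free formula for the expansion of a double $K$-Stanley
function in the Grassmannian basis. It extends the main theorem of Chou and
Yu~\cite{CY} from equivariant cohomology to equivariant $K$-theory, and from
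type A to types B and C.

\subsection*{From Grothendieck polynomials to double $K$-Stanley functions}
Our variables are multiplicative, and we write $\br{t}:=t-1$. In type A, let
$W$ be the group of finitely supported permutations of $\Z$, generated by
the $s_i=(i,i+1)$. In types B and C, let $W$ be the group of finitely
supported signed permutations, generated by $s_0,s_1,\dots$. Write $\circ$
for the Demazure product. The \emph{$0$-Hecke algebra} $\cH$ consists of the
formal sums $\sum_w c_wu_w$ with rational functions as coefficients, where
$u_vu_w=u_{v\circ w}$. Let $*$ be the anti-automorphism
$u_w\mapsto u_{w^{-1}}$. Put $u_i=u_{s_i}$ and
\[
h_i(t)=1+\br{t}u_i,\qquad B_i(t)=\cdots h_{i+1}(t)h_i(t),\qquad
A_i(t_1,t_2,\dots)=B_i(t_1)B_{i+1}(t_2)\cdots,
\]
with $A=A_1$. Following~\cite{FK}, the \emph{double Grothendieck
polynomials} are given by
\[
\sum_v\fG_v(x;y)\,u_v=A(y)^{-1}A(x).
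\]
For instance, $\fG_{s_1}=\br{x_1/y_1}$. For finite lists $z,z'$, set
$E_p(z;z')=\prod_iB_p(z_i)\prod_jB_p(z'_j)^*$. Now take
$z=(z_1,\dots,z_M)$ with $M$ large.
\begin{itemize}
\item In type A, take $a\le0$ and $z'=(1/y_0,\dots,1/y_{1-M})$, and put
$F=E_a(z;z')$.
\item In types B and C, take $a=1$ and put $F=C(z_1)\cdots C(z_M)$. Here
$C(t)=B_1(t)h_0(t^\epsilon)B_1(t)^*$, with $\epsilon=1$ in type B and
$\epsilon=2$ in type C.
\end{itemize}
The \emph{double $K$-Stanley functions} $G_w$ are defined by
\begin{equation}
\label{EQ: def}
\sum_wG_w\,u_w=A_a(y_a,y_{a+1},\dots)^{-1}\,F\,A_a(y_a,y_{a+1},\dots).
\end{equation}
In type A this defines $G_w$, independently of $a$, once $w$ fixes all
$i<a$. It is the function of Lam, Lee and Shimozono~\cite{LLS2}, truncated
to $z=(x_{1-M},\dots,x_0)$, multiplied by $(-1)^{\ell(w)}$, and written in
their variables $1-x_i$ and $1-a_i$. Indeed, their back stable Grothendieck
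polynomials are obtained by replacing the last factor of~\eqref{EQ: def}
with $\prod_{a\le i\le0}B_a(y_i)B_a(x_i)^{-1}\cdot A_a(x_a,x_{a+1},\dots)$,
and $G_w$ results from setting $x=y$ in that factor. In types B and C,
$G_w$ is the same specialization of the double Grothendieck polynomial of
Kirillov and Naruse~\cite{KN}.

The Grassmannian elements $w_\lambda$ are indexed by partitions in type A
and by strict partitions in types B and C. The \emph{rank} of $\lambda$ is
the side of its Durfee square in type A, and its number of parts otherwise.
The $G_{w_\lambda}$ are the factorial Grothendieck functions, or the
factorial $GP$- and $GQ$-functions of~\cite{IN}, and they are linearly
independent. The \emph{$K$-theoretic double Edelman--Greene coefficients}
$k^w_\lambda$ do not depend on $M$ and are defined by
\[
G_w=\sum_\lambda k^w_\lambda(y)\,G_{w_\lambda}.
\]

\subsection*{Positivity of the coefficients}
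We call the following monomials \emph{roots}, and give each a multiplicity.
\[
\begin{array}{c|c|c}
&\text{multiplicity }1&\text{multiplicity }2\\ \hline
\text{type A}&y_i/y_j\quad(0<i<j\text{ or }i<j\le0)&y_i/y_j\quad(j\le0<i)\\
\text{types B, C}&y_i/y_j\quad(0<i<j),\qquad y_i^2\quad(0<i)&y_iy_j\quad(0<i<j)
\end{array}
\]
An \emph{admissible product} is a product of factors $\gamma$ or
$\br{\gamma}$ in which the number of factors using a root $\gamma$ is at
most its multiplicity. Since $\gamma=1+\br{\gamma}$, it is a polynomial in
the $\br{\gamma}$ with nonnegative coefficients and the same degree bounds.

In type A, the cohomological limit $j^w_\lambda$ of $k^w_\lambda$ is
positive in the roots by~\cite{LLS1}, and the degree bounds are due to
Anderson~\cite{And1}. Chou and Yu~\cite{CY} gave a formula for $j^w_\lambda$
that displays these bounds. The positivity of $k^w_\lambda$ in the
$\br{\gamma}$ was conjectured in~\cite[Conj.~8.23]{LLS2} and proved
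geometrically by Anderson~\cite[Thm.~B]{And2}, whose statement has no degree
bounds. Gregory, Hamaker and Yu~\cite{GHY} gave a formula for vexillary $w$.
In types B, C and D, Marberg~\cite{Mar} proved positivity in the
nonequivariant case $y=1$ by means of transition equations. We know of no
earlier proof of positivity in equivariant $K$-theory in those types.

\begin{prob}
\label{Pb: main}
For every $w$, write $k^w_\lambda$ as an explicit sum of admissible
products.
\end{prob}

\begin{thm}
\label{T: main}
Let $\lambda$ have rank $r$. In types A and C, $k^w_\lambda$ is the sum of
the admissible products listed in Theorem~\ref{T: formula}. The same holds
in type B, except that each product is multiplied by a monomial of degree at
most $r$ in the $y_i=1+\br{y_i}$.

Suppose that $w$ and $w_\lambda$ fix all $i>n$, where $n>0$, and in type A
also all $i<a$. Then the factors of these products involve only
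$y_a,\dots,y_n$.
\end{thm}

The restriction on the variables is what gives the bound $2$ its content.
With $r$ more variables, every bound can be lowered to $1$.

\begin{cor}
\label{C: main}
Keep the notation of Theorem~\ref{T: main}.
\begin{enumerate}
\item In types A and C, $k^w_\lambda$ is a sum of squarefree monomials in
the $\br{\gamma}$, where $\gamma$ ranges over the roots in
$y_a,\dots,y_{n+r}$.
\item In all three types, the coproduct coefficients of the back stable (or
Kirillov--Naruse) double Grothendieck polynomials are sums of the terms in
Theorem~\ref{T: main}.
\item In all three types, the cohomological coefficient $j^w_\lambda$ is the
sum of the terms with exactly $\ell(w)-|\lambda|$ brackets, after replacing
$\br{y_i/y_j}$ by $y_i-y_j$, $\br{y_iy_j}$ by $y_i+y_j$, and every other
factor by $1$.
\end{enumerate}
\end{cor}

In type A, part (3) recovers the result of~\cite{CY} through a different
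formula. We do not treat type D: the commutation that begins the proof of
Proposition~\ref{P: slice} is not available there.

\subsection*{Slicing and juggling patterns}
Chou and Yu cut bumpless pipedreams into pieces and treat one piece with a
Pieri rule. We keep that plan, but we cut the element $F$. In
\S\ref{S: slice} we remove the generators $u_i$ from $F$ one at a time. The
surviving terms are indexed by juggling patterns, like those of~\cite{KLS}
except that balls may be added. Each pattern gives a word in the operators
\begin{equation}
\label{EQ: T}
T_{R,s}(t)=\pi_{\sigma_R}\;e_k(t)\;D_{(k,s]},\qquad
R\subseteq[s],\quad k=|R|,\quad e_k(t)=\prod_{p\le k}\br{x_p/t},
\end{equation}
whose outer factors are the Demazure operators recalled in
\S\ref{S: Background}. These words are in the spirit of Magyar's
orthodontia formula~\cite{Mag}. Problem~\ref{Pb: main} reduces to the
following.

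\begin{prob}
\label{Pb: step}
Expand $T_{R,s}(t)\fG_v(x;b_1,b_2,\dots)$ positively in the basis
$\fG_{v'}(x;b_1,b_2,\dots)$ using each $b_j/t$ at most once, and in the
basis $\fG_{v'}(x;t,b_1,b_2,\dots)$ using each $t/b_j$ at most once.
\end{prob}

\subsection*{Marked permutations}
Problem~\ref{Pb: step} has a difficulty that is absent in cohomology:
$\pi_i\fG_v=-\fG_v$ at an ascent of $v$. In \S\ref{S: chains} we cancel
these signs using marked permutations. These objects index the orbits on two
flags and a vector~\cite{MWZ,Tr}, although we use no geometry. For $R=[s]$,
the first expansion is a Pieri rule proved in another form by
Samuel~\cite{Sam}, building on~\cite{LS}. The second is an equivariant
relative of the substitution formulas of~\cite{BS,LRS}.

\section{Background}
\label{S: Background}

\subsection*{Permutations}
We write $[n]=\{1,\dots,n\}$, and $w_0$ for the longest element of the
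symmetric group under discussion. For a finite set $R$ of positive integers,
the one-line notation of $\sigma_R$ lists $R$ and then its complement, each
in increasing order. If $R=\{i_1<\dots<i_k\}$, it has the reduced expression
\begin{equation}
\label{EQ: rows}
\sigma_R=(s_{i_1-1}\cdots s_1)(s_{i_2-1}\cdots s_2)\cdots(s_{i_k-1}\cdots s_k).
\end{equation}
Let $\lambda$ have rank $r$. In type A, $w_\lambda$ has no descent other
than $0$, and $w_\lambda(i)=i+\lambda_{1-i}$ for $i\le0$. We put
\[
\alpha=\{\lambda_p-p+1:p\in[r]\},\qquad
\alpha'=\{\lambda'_p-p+1:p\in[r]\}.
\]
Then $w_\lambda(\Z_{\le0})$ is obtained from $\Z_{\le0}$ by adding $\alpha$
and removing $1-\alpha'$. In types B and C we regard $\lambda$ as a set.
Then $w_\lambda=\sigma_\lambda\delta_r$, where
$\delta_d=[-d,\dots,-1,d+1,d+2,\dots]$. Note that
$u_iu_{\delta_d}=u_{\delta_d}u_{d-i}$ for $0<i<d$, and that $u_i$ commutes
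with $u_{\delta_d}$ for $i>d$.

\subsection*{Demazure operators}
Let $s_i$ exchange $x_i$ and $x_{i+1}$, and put
\[
\pi_if=\frac{x_{i+1}f-x_i\,s_if}{x_i-x_{i+1}},\qquad
D_if=\pi_if+f=\frac{s_if-f}{\br{x_{i+1}/x_i}}.
\]
Both families satisfy the braid relations, so $\pi_v$ and $D_v$ are defined.
They are linear over $s_i$-invariant functions, and they preserve any common
bound on the degrees in the separate variables. We write $D_{(k,s]}$ for
$D_v$, where $v$ is the longest permutation of $\{k+1,\dots,s\}$. For
$w_0\in S_r$ we write
\begin{equation}
\label{EQ: Pi}
\Pi_rf:=\pi_{w_0}f=\sum_{v\in S_r}v\Bigl(f\Big/\prod_{p<q\le r}\br{x_p/x_q}\Bigr).
\end{equation}
Since $\pi_i((\pi_if)g)=(\pi_if)(\pi_ig)$, the operators $\pi_i$ and $D_i$
with $i<r$ are self-adjoint for the pairing $\Pi_r(fg)$. So for $s\le r$ the
adjoint of~\eqref{EQ: T} is
$T_{R,s}(t)^\dagger=D_{(k,s]}\,e_k(t)\,\pi_{\sigma_R^{-1}}$.

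\subsection*{Grothendieck polynomials}
We have $h_i(s)h_i(t)=h_i(st)$. Hence $B_i(t)^*=B_i(1/t)^{-1}$ and
$A(t)^*=A(1/t)^{-1}$. By~\cite[Lemma~3]{KN}, $B_i(s)$ commutes with $B_i(t)$
and $C(s)$ commutes with $C(t)$. The first of these gives
\begin{equation}
\label{EQ: exchange}
s_iA(x)=A(x)\,h_i(x_{i+1}/x_i),\qquad\text{that is,}\qquad D_iA(x)=A(x)\,u_i.
\end{equation}
We use the following standard facts about $\fG_v=\fG_v(x;b)$.
\begin{enumerate}
\item[(G1)] $\pi_i\fG_v$ is $\fG_{vs_i}$ if $v(i)>v(i+1)$, and is $-\fG_v$
otherwise. Thus a linear combination of the $\fG_v$ is $s_i$-invariant
exactly when each $v$ in it has an ascent at $i$. Also $D_{(k,s]}\fG_v=0$
unless $v(k+1)>\dots>v(s)$, in which case it is the sum of $\fG_{v'}$ over
all rearrangements $v'$ of these entries.
\item[(G2)] For $\mu=\{\mu_1>\dots>\mu_r\}$ and $w_0\in S_r$, the polynomial
$\fG_{\sigma_\mu w_0}$ is
$P_\mu(x;b):=\prod_p\prod_{j<\mu_p}\br{x_p/b_j}$. We write
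$\fG_\mu:=\fG_{\sigma_\mu}=\Pi_rP_\mu$. In particular $\Pi_rP_{[r]}=1$.
\item[(G3)] The $\fG_v$ with $v\in S_N$ involve only $b_1,\dots,b_{N-1}$.
They form a basis of the space $\cP_N$ of polynomials in $x_1,\dots,x_N$ of
degree at most $N-p$ in each $x_p$. Write $f\equiv g$ if $f$ and $g$ agree
whenever $(x_1,\dots,x_N)$ is a rearrangement of $(b_1,\dots,b_N)$ and
$x_p=b_p$ for $p>N$. Then $\fG_v\equiv0$ for $v\notin S_N$, and $\equiv$
implies equality on $\cP_N$.
\item[(G4)] Define \emph{mirror images} by $v^\vee=w_0vw_0$ for $v\in S_N$
and $b^\vee=(1/b_N,\dots,1/b_1)$. Then
$\fG_v(x;b)\equiv\fG_{v^\vee}(x^\vee;b^\vee)$, as one sees by applying
$u_i\mapsto u_{N-i}$ to the factors given by~\eqref{EQ: exchange}. Passing
to the variables $x^\vee$ exchanges $\pi_i$ and $\pi_{N-i}$.
\item[(G5)] Suppose that $c=v(k)$ is smaller than $v(1),\dots,v(k-1)$. Let
$Q$ be the set of $q>k$ such that $v(q)>c$ and no position between $k$ and
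$q$ holds a value between $c$ and $v(q)$. For $I\subseteq Q$, obtain $v_I$
by shifting the entries in positions $\{k\}\cup I$ cyclically one place to
the left. Then $x_k\fG_v=b_c\sum_{I\subseteq Q}\fG_{v_I}$.
\end{enumerate}
Fact (G5) is a case of the Chevalley formula of Lenart and
Postnikov~\cite{LP}. It is the mirror image of Lascoux's transition
formula~\cite{We}; see also~\cite{Kn}.

\begin{lem}
\label{L: peel}
Suppose $\rho(j)=1$. Obtain $\rho'$ by deleting this entry and lowering the
others by one. Then
\[
\fG_\rho(x_1,\dots,x_k,t,x_{k+1},\dots;\,t,b_1,b_2,\dots)=
\begin{cases}
0&\text{if }j>k+1,\\
e_k(t)\,\fG_{\rho'}(x;b)&\text{if }j=k+1,\\
\pi_j\cdots\pi_{k-1}\bigl(e_{k-1}(t)\,\fG_{\rho'}(x;b)\bigr)&\text{if }j\le k.
\end{cases}
\]
In the last two cases this equals $T_{[k]\setminus\{j\},k}(t)\fG_{\rho'}(x;b)$.
\end{lem}
\begin{proof}
By~\eqref{EQ: exchange}, the left side is the coefficient of $u_\rho$ in
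$A_2(b)^{-1}A_2(x)\,h_1(x_1/t)\cdots h_k(x_k/t)$. The permutations in
$A_2(b)^{-1}A_2(x)$ fix $1$. The value $1$ ends in position $j$ exactly when
we then choose $u_1,\dots,u_{j-1}$ and do not choose $u_j$. This proves the
cases $j\ge k$. The other cases follow from $j=k$ by (G1).
\end{proof}

\section{Slicing the generating function}
\label{S: slice}
In this section we reduce Problem~\ref{Pb: main} to Problem~\ref{Pb: step}.
For $I,J\subseteq[M]$, let $z_I$ and $z'_J$ be the corresponding sublists,
and put
\begin{align*}
\omega_{I,J}&=\frac{\prod_{(i,j):\,i\in I\text{ or }j\in J}\br{z_iz'_j}}
{\prod_{i\in I,\,i'\notin I}\br{z_i/z_{i'}}\prod_{j\in J,\,j'\notin J}\br{z'_j/z'_{j'}}},\\
\omega^\epsilon_I&=\prod_{i\in I}\br{z_i^\epsilon}
\prod_{i<j\text{ in }I}\br{z_iz_j}
\prod_{i\in I,\,j\notin I}\frac{\br{z_iz_j}}{\br{z_i/z_j}}.
\end{align*}
For symmetric polynomials $f,g$ in $r$ variables, define
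\[
\Ind_r(f,g)=\sum_{|I|=|J|=r}\omega_{I,J}\,f(z_I)\,g(z'_J),\qquad
\Ind_r(f)=\sum_{|I|=r}\omega^\epsilon_I\,f(z_I).
\]
The first is used in type A and the second in types B and C.

\subsection*{Slicing off one generator}

\begin{lem}
\label{L: slice A}
If $z$ and $z'$ have the same length, then
\begin{equation}
\label{EQ: slice A}
E_p(z;z')=E_{p+1}(z;z')+\sum_{i,j}\omega_{\{i\},\{j\}}\,
B_{p+1}(z_i)\,u_p\,E_{p+2}(z\setminus z_i;z'\setminus z'_j)\,B_{p+1}(z'_j)^*.
\end{equation}
\end{lem}
\begin{proof}
Let $n_t(\zeta)=\br{\zeta}/\br{\zeta/t}$. Partial fractions give
$n_sn_t=n_t(s)\,n_s+n_s(t)\,n_t$. A direct calculation gives
$n_t(s)h_p(1/t)+n_s(t)h_p(1/s)=1$. Multiplying this on the left by
$B_p(s)B_p(t)$ gives
\[
B_p(s)B_p(t)=n_t(s)\,B_p(s)B_{p+1}(t)+n_s(t)\,B_p(t)B_{p+1}(s).
\]
Define a linear map $\Lambda$ on the span of $1$ and the $n_t$ by
$\Lambda(1)=1$ and
\[
\Lambda(n_t)=B_p(t)B_{p+1}(t)^{-1}=1+\br{t}B_{p+1}(t)\,u_p\,B_{p+1}(t)^{-1}.
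\]
By the identities above, $\Lambda(n_sf)=B_p(s)\Lambda(f)B_{p+1}(s)^{-1}$
whenever $f$ has no pole at $s$. Take $f=\prod_in_{z_i}/\prod_jn_{1/z'_j}$
with $|z|\ge|z'|$. Applying this rule to both sides of
$f\prod_jn_{1/z'_j}=\prod_in_{z_i}$ shows that
$\Lambda(f)=E_p(z;z')E_{p+1}(z;z')^{-1}$.

Put $c_i=\prod_j\br{z_iz'_j}/\prod_{i'\ne i}\br{z_i/z_{i'}}$. If $|z|=|z'|$,
then $f=1+\sum_ic_i(n_{z_i}-1)/\br{z_i}$, by comparing poles and values at
$0$. If $|z|=|z'|+1$, then $f=\sum_ic_in_{z_i}$, by comparing poles and
values at $1$. Hence, in these two cases respectively,
\begin{align*}
E_p(z;z')&=E_{p+1}(z;z')+\sum_ic_i\,B_{p+1}(z_i)\,u_p\,E_{p+1}(z\setminus z_i;z'),\\
E_p(z;z')&=\sum_ic_i\,B_p(z_i)\,E_{p+1}(z\setminus z_i;z').
\end{align*}
In the first identity, expand
$E_{p+1}(z\setminus z_i;z')=E_{p+1}(z';z\setminus z_i)^*$ by the second.
\end{proof}

\begin{lem}
\label{L: slice BC}
Write $d=|I|$, let $\rev$ reverse a list, and let $u_{[p,p+d]}$ correspond
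to the longest permutation of $\{p,\dots,p+d\}$. Then, for $p\ge1$,
\begin{align}
\label{EQ: slice wall}
C(z_1)\cdots C(z_M)&=\sum_{I\subseteq[M]}\omega^\epsilon_I\,
A(z_I)\,u_{\delta_d}\,E_{d+1}(z_{I^c};z_{I^c})\,A(\rev z_I)^*,\\
\label{EQ: slice BC}
E_p(z;z)&=\sum_{I\subseteq[M]}\omega^2_I\,
A_{p+1}(z_I)\,u_{[p,p+d]}\,E_{p+d+1}(z_{I^c};z_{I^c})\,A_{p+1}(\rev z_I)^*.
\end{align}
\end{lem}
\begin{proof}
The assignment $u_i\mapsto u_{p+i}$ for $i\ge0$ respects the relations,
because $u_0u_1u_0u_1$ and $u_1u_0u_1u_0$ both map to $u_{[p,p+2]}$. For
$\epsilon=2$ it sends $C(t)$ to $B_p(t)B_p(t)^*$, and it sends
$u_{\delta_d}$ to $u_{[p,p+d]}$. So~\eqref{EQ: slice BC} follows
from~\eqref{EQ: slice wall}, which we now prove.

Put
\[
Z(z)=\prod_{j=1}^M\Bigl(h_{j-1}(z_1z_j)\,h_{j-2}(z_2z_j)\cdots
h_1(z_{j-1}z_j)\,h_0(z_j^\epsilon)\Bigr),
\]
with $j$ increasing from left to right. Then $F=A(z)Z(z)A(\rev z)^*$. This
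follows by induction on $M$, since~\eqref{EQ: exchange} gives
\[
A(z_{M-1},\dots,z_1)^*B_1(z_M)=
B_M(z_M)\,h_{M-1}(z_1z_M)\cdots h_1(z_{M-1}z_M)\,A_2(z_{M-1},\dots,z_1)^*.
\]

Let $\cH_+$ be the subalgebra of sums supported on unsigned permutations.
Let $F_d$ be the part of $F$ supported on elements with $d$ negative
entries. Then $A(z)^{-1}F_d$ lies in the free right $\cH_+$-module with
basis $u_{w_I}$, where $I\subseteq[M]$ and $|I|=d$.
By~\eqref{EQ: exchange}, $A(z)^{-1}A(z_I,z_{I^c})$ equals
$\prod\br{z_i/z_j}\,u_{\sigma_I}$ plus terms lower in Bruhat order. Here the
product is over $i\in I$ and $j\notin I$ with $j<i$. So the elements
$A(z)^{-1}A(z_I,z_{I^c})u_{\delta_d}$ form another basis, related to the
first by a triangular matrix. Consequently
\[
F_d\in\bigoplus_{|I|=d}A(z_I,z_{I^c})\,u_{\delta_d}\cH_+
=\bigoplus_{|I|=d}A(z_I)\,u_{\delta_d}\cH_+ .
\]
The summand for $I$ does not depend on the order of $z_I$,
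by~\eqref{EQ: exchange} and $u_iu_{\delta_d}=u_{\delta_d}u_{d-i}$. Permuting
$z$ fixes $F_d$ and permutes the summands. It is therefore enough to find
the component for $I=\{M-d+1,\dots,M\}$. By triangularity, we can read it
from the part of $Z(z)$ in $u_{w_I}\cH_+$.

In $Z(z)$, the value $M$ becomes negative only if we choose every generator
in the factor $j=M$, and this choice changes no other sign. The same then
applies to $M-1,\dots,M-d+1$. So the part in question is
\[
\prod_{j\in I}\Bigl(\br{z_j^\epsilon}\prod_{i<j}\br{z_iz_j}\Bigr)\;Z^0\,u_{w_I},
\qquad Z^0:=Z(z_{I^c})\big|_{u_0=0}.
\]
We have $Z^0u_{w_I}=u_{w_I}Z^d$, where $Z^d$ is $Z^0$ with the indices of
the generators raised by $d$. The component for $I$ is thus
\[
\omega^\epsilon_I\,A(z_I)\,u_{\delta_d}
\Bigl(A_{d+1}(z_{I^c})\,Z^d\,A_{d+1}(\rev z_{I^c})^*\Bigr)A(\rev z_I)^*.
\]
The expression in parentheses is $\prod_{j\notin I}C(z_j)|_{u_0=0}$ with
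indices raised by $d$, which is $E_{d+1}(z_{I^c};z_{I^c})$.
\end{proof}

\subsection*{Juggling patterns}
A \emph{profile} is a sequence $\mathbf d=(d_m)_{m\ge a-1}$ of nonnegative
integers with finite sum $r$, its \emph{rank}. In type A we require
$d_{a-1}=0$ and $d_m\le1$ for all $m$. Put $r_m=\sum_{i\le m}d_i$. The
profile divides the positions $a,a+1,\dots$ into an \emph{initial block} of
size $d_{a-1}$, followed by blocks of sizes $d_m+1$ for $m\ge a$. Let
$S_{\mathbf d}$ be the group that permutes each non-initial block. Divide
$x_1,\dots,x_r$ into consecutive groups $x^{(m)}$ of sizes $d_m$, and set
\[
\sh(x;t)=(x^{(a-1)},t_a,x^{(a)},t_{a+1},x^{(a+1)},\dots).
\]
In type A we identify permutations of $\Z_{\ge a}$ with permutations of
$\Z_{\ge1}$ by translation. If $\tau$ decreases on every block, put
\begin{equation}
\label{EQ: g}
g_{\mathbf d,\tau}(x;t)=\sum_{v\in S_{\mathbf d}}
\fG_{\tau v}\bigl(\sh(x;t);\,t_a,t_{a+1},\dots\bigr).
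\end{equation}

\begin{defn}
A \emph{juggling pattern} of profile $\mathbf d$ is a sequence of sets
$V_m\subset\Z_{>m}$, for $m\ge a-1$, such that
\[
|V_m|=r_m,\qquad V_{m-1}\subseteq V_m\cup\{m\},\qquad
V_m=\{m+1,\dots,m+r\}\text{ for large }m.
\]
The permutation $\tau_V$ lists $V_{a-1}$ in increasing order on the initial
block, and $(V_m\cup\{m\})\setminus V_{m-1}$ in decreasing order on block
$m$. Let $\tau_V^+$ be $\tau_V$ with its initial block reversed, and put
$g_V=g_{\mathbf d,\tau_V^+}$.

Number the elements of $V_m$ from the largest to the smallest, and let
$R_m\subseteq[r_m]$ be the set of numbers given to $V_{m-1}\cap V_m$. We
call $(R_m,r_m)$ the \emph{$m$th shape} of $V$.
\end{defn}

If $\tau_V^+$ fixes all $i>n$, then $V_m=\{m+1,\dots,m+r\}$ for $m\ge n$. So
the $m$th shape is $(\{2,\dots,r\},r)$ for all $m>n$.

\begin{lem}
\label{L: word}
The sum~\eqref{EQ: g} vanishes unless $\tau=\tau_V^+$ for a pattern $V$ of
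profile $\mathbf d$. If $\tau_V^+$ fixes all $i>l$, then
\[
g_V(x;t)=T_{R_a,r_a}(t_a)^\dagger\cdots T_{R_l,r_l}(t_l)^\dagger\,
P_{[r]}(x;t_{l+1},t_{l+2},\dots).
\]
\end{lem}
\begin{proof}
Let $V_{a-1}$ be the set of values in the initial block. Apply
Lemma~\ref{L: peel} to each term of~\eqref{EQ: g}, with $t=t_a$. A term
survives only if the smallest value $a$ is last in the initial block or
first in block $a$. Let $V_a$ be the set of the other values in these two
blocks, and let $k=|V_{a-1}\cap V_a|$. In both cases the lemma gives the
factor $e_k(t_a)$. After $a$ is deleted, the first $k$ positions hold
$V_{a-1}\cap V_a$ in decreasing order, and the positions $k+1,\dots,r_a$
hold the rest of $V_a$ in an arbitrary order. By (G1),
\[
g_{\mathbf d,\tau}=e_k(t_a)\,D_{(k,r_a]}\,\pi_{\sigma_{R_a}^{-1}}\,g'.
\]
Here $g'$ is a sum of the form~\eqref{EQ: g} that begins with $t_{a+1}$ and
has $V_a$ in its initial block. Repeat the argument for $a+1,\dots,l$. What
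remains is $P_{[r]}$, by (G2).
\end{proof}

\subsection*{Factorizations}

\begin{defn}
In type A, a \emph{factorization} of $w$ is a pair $(U,V)$ of juggling
patterns with the same profile such that $\tau_U\circ\tau_V^{-1}=w$.

In types B and C, it is a triple $(\rho,\mathbf k,V)$. Here $\rho$ is an
unsigned permutation, $V$ is a juggling pattern, and
$\rho\circ\delta_{r_0}\circ\tau_V^{-1}=w$. The sequence
$\mathbf k=(k_m)_{m\ge1}$ satisfies $k_m=r_{m-1}$ in type C and
$r_{m-1}\le k_m\le r_m$ in type B. We also require
\begin{equation}
\label{EQ: j}
j_m:=1+\#\{i>m:\rho^{-1}(i)<\rho^{-1}(m)\}\le k_m+1\qquad(m\ge1).
\end{equation}
The \emph{rank} of a factorization is the rank of its profile.
\end{defn}

Each $w$ has finitely many factorizations, since the factors of a Demazure
product lie below it in Bruhat order. In types B and C, put
$y^{\mathbf k}=\prod_my_m^{k_m-r_{m-1}}$. Let $f_{\rho,\mathbf k}$ be
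$\fG_\rho(\,\cdot\,;y)$ evaluated at the shuffle of $x_1,\dots,x_r$ with
$y_1,y_2,\dots$ in which $k_m$ of the $x$'s precede $y_m$. By
Lemma~\ref{L: peel}, this vanishes unless~\eqref{EQ: j} holds, and then
\begin{equation}
\label{EQ: f}
f_{\rho,\mathbf k}=T_{[k_1]\setminus\{j_1\},k_1}(y_1)\cdots
T_{[k_l]\setminus\{j_l\},k_l}(y_l)\,1\qquad\text{if }\rho\in S_l.
\end{equation}

\begin{pro}
\label{P: slice}
Summing over the factorizations of $w$, with $r$ denoting their ranks, we
have
\begin{align*}
G_w&=\sum_{(U,V)}\Ind_r\bigl(\Pi_rg_U(x;y),\ \Pi_rg_V(x;1/y)\bigr)
&&\text{in type A},\\
G_w&=\sum_{(\rho,\mathbf k,V)}y^{\mathbf k}\,
\Ind_r\bigl(\Pi_r(f_{\rho,\mathbf k}\;g_V(x;1/y))\bigr)
&&\text{in types B and C}.
\end{align*}
\end{pro}
\begin{proof}
Since $E_p$ commutes with $B_p(y_m)$, we may replace it by
$B_p(y_m)E_pB_p(1/y_m)^*$ before expanding it by~\eqref{EQ: slice A}
or~\eqref{EQ: slice BC}. Do this to the innermost factor of $F$ for
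$m=a,a+1,\dots$ in turn, after first applying~\eqref{EQ: slice wall} in
types B and C. The element $u$ split off at each stage commutes with all
factors created later, and $E_p$ tends to $1$ coefficientwise. So
\eqref{EQ: def} becomes
\begin{equation}
\label{EQ: unrolled}
\sum_wG_wu_w=\sum_{\mathbf d}\sum_{x,x'}\Omega\;X(x)\,u_\delta\,Y(x')^*,
\end{equation}
with the following notation.
\begin{itemize}
\item $X(x)=A_a(y)^{-1}A_a(\sh(x;y))\,u_{\mathbf d}$, where the idempotent
$u_{\mathbf d}=u_{\mathbf d}^*$ corresponds to the longest element of
$S_{\mathbf d}$. The element $Y$ is $X$ with $1/y$ in place of $y$.
\item The groups $x^{(m)}$ range over disjoint subsets of $z$, with union
$z_I$.
\item In type A, $u_\delta=1$, and $x'$ is chosen in the same way from $z'$,
with union $z'_J$. The scalar $\Omega$ is $\omega_{I,J}$ divided by
$\prod_{p<q}\br{x_p/x_q}\br{x'_p/x'_q}$.
\item In types B and C, $\delta=\delta_{d_0}$, and $x'$ is $x$ with each
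group reversed. The scalar $\Omega$ is $\omega^\epsilon_I$ divided by the
$\br{x_p/x_q}$ with $p<q$ in different groups. In type B it has the further
factor $\prod_{p>d_0}(1+x_p)$, because $\br{t^2}=(1+t)\br{t}$.
\end{itemize}
In type A, Lemma~\ref{L: word} gives $X=\sum_Ug_U(x;y)u_{\tau_U}$, and
likewise for $Y$. The claim then follows from~\eqref{EQ: Pi}. In types B and
C we must remove the reversal in each group.

Consider first the initial group, of size $d=d_0$. For a rational function
$g$, put $Y_g=\sum_{v\in S_d}(\pi_vg)\,u_{w_0v^{-1}}$. By (G1) and
Lemma~\ref{L: word}, $Y=\sum_Vu_{\tau_V}Y_{g_V}$ with $g_V=g_V(x;1/y)$. We
claim that
\begin{equation}
\label{EQ: unreverse}
X\,u_\delta\,(w_0Y_g)^*=\Pi_d(X\,u_\delta\,g),
\end{equation}
where $w_0$ reverses $x_1,\dots,x_d$. Both $X$ and $Y_g$
satisfy~\eqref{EQ: exchange} for $i<d$. Hence $s_i$ changes the left side by
inserting $h_i(x_{i+1}/x_i)$ before $u_\delta$ and $h_{d-i}(x_i/x_{i+1})$
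after it. These factors cancel, so the left side is symmetric. It has the
form $\sum_{v\in S_d}c_v\,v(g)$ with $c_v$ independent of $g$. Among the
$\pi_v$, only $\pi_{w_0}$ involves the permutation $w_0$, so
$c_{\mathrm{id}}=Xu_\delta/\prod_{p<q\le d}\br{x_p/x_q}$. Symmetry for all
$g$ and the linear independence of field automorphisms give
$c_v=v(c_{\mathrm{id}})$. This proves~\eqref{EQ: unreverse}.

Now consider a later group $x^{(m)}$, and rename its variables
$x_1,\dots,x_d$. If positions $i$ and $i+1$ lie in block $m$, then $Xu_i=X$.
By~\eqref{EQ: exchange}, exchanging two adjacent arguments $(\xi,\xi')$ in
this block multiplies $X$ by $\xi'/\xi$. The same holds for $Y$. So every
coefficient $f$ of $X$, and every $g=g_V$, is
$\varrho=x_1^{d-1}x_2^{d-2}\cdots x_{d-1}$ times a symmetric function. By
\eqref{EQ: Pi}, $\Pi_d(x_1\cdots x_i\,\varrho^2)$ is
$\varrho\cdot w_0\varrho$ times the $i$th elementary symmetric polynomial.
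Therefore
\[
f\cdot w_0g=\Pi_d(fg),\qquad
\prod_{p=1}^d(1+x_p)\cdot f\cdot w_0g=\sum_{i=0}^d\Pi_d(x_1\cdots x_i\,fg).
\]
Moreover, $x_1\cdots x_iX$ is $y_m^i$ times the element obtained from $X$ by
moving $y_m$ past $x_1,\dots,x_i$ in the shuffle. This accounts for
$\mathbf k$ and $y^{\mathbf k}$ in type B.

The symmetrizations within the groups combine with the denominators of
$\Omega$ to give $\Pi_r$. Finally,
$u_{\mathbf d}u_\delta u_{\tau_V}^*=u_\delta u_{\tau_V}^*$. Taking the
coefficient of $u_w$ in~\eqref{EQ: unrolled} completes the proof.
\end{proof}

\begin{lem}
\label{L: basis}
Let $\lambda$ have rank $r$. In types B and C,
$G_{w_\lambda}=\Ind_r(\fG_\lambda(x;y))$. In type A,
\[
G_{w_\lambda}=\Ind_r\bigl(\fG_\alpha(x;y_1,y_2,\dots),\
\fG_{\alpha'}(x;1/y_0,1/y_{-1},\dots)\bigr).
\]
\end{lem}
\begin{proof}
In types B and C, $w_\lambda$ has no right descent $s_i$ with $i>0$. So any
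factorization has $\tau_V=\mathrm{id}$, and then $r_0=r$ and
$\rho=\sigma_\lambda$. Here $f_{\rho,\mathbf k}=\fG_\lambda(x;y)$ is
symmetric and $g_V=P_{[r]}$. Apply Proposition~\ref{P: slice} and (G2).

In type A, take $a=1-M$. Modulo the left ideal of sums supported on
permutations with a descent other than $0$, the element
$A_a(x_a,x_{a+1},\dots)$ equals $B_a(x_a)\cdots B_a(x_0)$. Hence $FA_a(y)$
equals $A_a(z)$ modulo this ideal, and
$G_{w_\lambda}=\fG_{w_\lambda}(z;y_{1-M},y_{2-M},\dots)$. Separating the
first $r$ variables in (G2) and~\eqref{EQ: Pi} gives
\[
G_{w_\lambda}=\sum_{|I|=r}
\frac{\prod_{i\in I,\,j\in[M]}\br{z_iz'_j}}{\prod_{i\in I,\,i'\notin I}\br{z_i/z_{i'}}}\;
\fG_\alpha(z_I;y_1,y_2,\dots)\;\fG_\nu(z_{I^c};y_{1-M},\dots,y_0),
\]
where $\nu=[M]\setminus(M+1-\alpha')$. The last factor is symmetric in $M-r$
variables and has degree at most $r$ in each. The space of such polynomials
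has dimension $\binom Mr$. It contains the products
$\prod_{i\notin I,\,j\in J}\br{z_iz'_j}$ with $|J|=r$, each of which
vanishes at all points $z_{I^c}=1/z'_{L^c}$ with $|L|=r$ except $L=J$. By
(G4), the value of $\fG_\nu$ at that point is
$\fG_{\alpha'}(z'_J;1/y_0,1/y_{-1},\dots)$. Interpolation at these points
gives the claim.
\end{proof}

So $k^w_\lambda$ is found by expanding the arguments of $\Ind_r$ in
Proposition~\ref{P: slice}. By Lemma~\ref{L: word} and~\eqref{EQ: f}, they
are built from the operators in Problem~\ref{Pb: step}.

\section{Marked permutations and chains}
\label{S: chains}

\subsection*{Preparation}
Fix $N$, a \emph{window} $b=(b_1,\dots,b_N)$ of distinct variables, and a
\emph{parameter} $t$. A \emph{marked permutation} is a pair $(v,J)$, with
$v\in S_N$ and $J\subseteq[N]$ a set of marked positions, such that every
marked entry exceeds all unmarked entries to its left. We define three
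operations.

\begin{defn}[Sorting]
Let $R=\{i_1<\dots<i_k\}\subseteq[s]$. A permutation $v$ can be \emph{sorted
with shape $(R,s)$} only if $v(k+1)>\dots>v(s)$. Put these $s-k$ values in a
\emph{pool}, and refill the positions $i=s,s-1,\dots,1$ as follows.
\begin{itemize}
\item If $i\notin R$, move any value from the pool to position $i$,
unmarked.
\item If $i=i_p$ and no value in the pool exceeds $v(p)$, put $v(p)$ in
position $i$, marked.
\item If $i=i_p$ and exactly one value in the pool exceeds $v(p)$, move that
value to position $i$, unmarked, and add $v(p)$ to the pool.
\end{itemize}
In any other case the attempt is discarded. Positions after $s$ do not
change.
\end{defn}

\begin{defn}[Unmarking]
Let $c$ be the smallest marked entry. A \emph{pivot} is an unmarked entry
$c'>c$ such that no unmarked entry to its left has a value between $c$ and
$c'$. All pivots lie to the right of $c$. An \emph{unmarking move} is one of
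the following.
\begin{itemize}
\item Erase the mark on $c$. This has weight $\br{b_c/t}$.
\item Select a nonempty set of pivots. Scan leftwards from the leftmost of
them, selecting every marked entry that is smaller than this pivot and than
all marked entries selected so far. The last entry selected is $c$. Shift
all selected entries cyclically one place to the left, and erase their
marks. This has weight $b_c/t$.
\end{itemize}
\end{defn}

\begin{defn}[Rotating]
A marked permutation $(v,J)$ can be \emph{rotated} only if the entry $N$ is
unmarked. Let $L$ be the set of positions of the left-to-right maxima of the
subword of unmarked entries. Shift the entries in $L$ cyclically one place
to the right. Then add $1$ to every entry, with $N$ becoming $1$. Erase the
marks, and \emph{circle} the positions outside $J\cup L$.
\end{defn}

\begin{defn}
A \emph{step} of shape $(R,s)$ and parameter $t$ leads from $v\in S_N$ with
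window $b$ to some $v'\in S_N$ with a new window $b'$. There are two kinds.
\begin{itemize}
\item A \emph{fixed step} has $b'=b$. It sorts $v$ and then applies
unmarking moves until no mark is left.
\item A \emph{rotating step} has $b_N=t$ and $b'=(t,b_1,\dots,b_{N-1})$. It
sorts $v$, rotates, and passes to the mirror image, where circles become
marks. It then applies unmarking moves, with window $(b')^\vee$ and
parameter $1/t$, until no mark is left. Finally it mirrors back.
\end{itemize}
A step includes the choices made along the way. Its \emph{weight} $\wt$ is
the product of the weights of its moves. For $r\ge s$, its \emph{twisted
weight} is $\wt_r=\wt\cdot\prod_{p\le r}b'_{v'(p)}/b_{v(p)}$.
\end{defn}

\subsection*{Example of the argument}
Take $w=s_1s_2s_1$ in type C. Here $r_0=0$, so~\eqref{EQ: j} forces
$\rho(1)=1$. There are three factorizations, with $(\rho,\tau_V)$ equal to
$(132,312)$, $(132,321)$ and $(123,321)$.

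For $\rho=132$ we have $f_{\rho,\mathbf k}=\br{x_1/y_2}$. We expand it by
reading~\eqref{EQ: f} from the right and using rotating steps. The step with
parameter $y_2$ sorts the identity into $1^\bullet23\cdots$ and rotates this
to $213\cdots$. The step with parameter $y_1$ rotates $213\cdots$ to
$12^\circ3\cdots$. Its two unmarking moves give
\[
\br{x_1/y_2}=\br{y_1/y_2}\,\fG_{123}(x;y)+(y_1/y_2)\,\fG_{213}(x;y).
\]
Next we apply fixed steps with the shapes of $V$ and the parameters $1/y_m$.

For $\tau_V=312$ the rank is $1$, and only the second shape $(\{1\},1)$ has
any effect. It marks the first entry, which then stays or moves. This gives
\[
k^w_{(1)}=\br{y_1/y_2}\br{y_1y_2},\quad
k^w_{(2)}=\br{y_1/y_2}(y_1y_2)+(y_1/y_2)\br{y_2^2},\quad
k^w_{(3)}=(y_1/y_2)(y_2^2).
\]

For $\tau_V=321$ the rank is $2$. The first shape $(\varnothing,2)$ discards
$123$, so $\rho=123$ contributes nothing. It sorts $213$ into $123$ or
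$213$. The second shape $(\{2\},2)$ sorts these into $123$ and $12^\bullet3$
respectively. Unmarking gives
\[
k^w_{(2,1)}=(y_1/y_2)+(y_1/y_2)\br{y_2^2},\qquad
k^w_{(3,1)}=(y_1/y_2)(y_2^2).
\]

\subsection*{Main arguments}
The next result solves Problem~\ref{Pb: step}. Its proof is deferred.

\begin{pro}
\label{P: step}
Fix $v\in S_N$, a shape $(R,s)$, and one of the two kinds of step.
\begin{enumerate}
\item Summing over all steps from $v$, we have
$T_{R,s}(t)\fG_v(x;b)\equiv\sum\wt\cdot\fG_{v'}(x;b')$.
\item Both $\wt$ and $\wt_r$ are products of factors $\gamma$ or
$\br{\gamma}$ with distinct $\gamma$. In a rotating step, each $\gamma$ is
$t/b_c$ with $c<N$. In a fixed step there are at most $|R|$ factors, and
each $\gamma$ is $b_c/t$ for a value $c$ that lies in the first $r$
positions at some moment.
\end{enumerate}
\end{pro}

The weights in (1) cannot cancel, since they are positive when all the
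$\gamma$ exceed $1$. By (G1) and (G3), a symmetry of the left side of (1)
therefore gives an ascent of every $v'$. We use this in two ways.

\begin{cor}
\label{C: ascents}
Let $s\le r$. If $v$ is increasing after position $r$, then so is $v'$.
Starting from such a $v$, any $r$ consecutive steps of shape
$(\{2,\dots,r\},r)$ end at a permutation $\sigma_\mu$ with $|\mu|=r$.
\end{cor}
\begin{proof}
The operator $T_{R,s}$ involves only $x_1,\dots,x_r$, which gives the first
claim. The second shape has $T=\pi_1\cdots\pi_{r-1}e_{r-1}(t)$. For $r\ge2$
the image of $T$ is $s_1$-invariant, and $\pi_{p+1}T=T\pi_p$ for $p\le r-2$.
So if $v$ increases on $[i]$ with $i<r$, then $v'$ increases on $[i+1]$.
\end{proof}

Now fix $w,\lambda,r,a,n$ as in Theorem~\ref{T: main}. Put $l=n+r$ and fix
any $N>2(l+r-a+1)$. A \emph{chain} is a sequence of steps, each starting at
the permutation where the previous one ends. Its weight and its twisted
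weight are the products of those of its steps.

\begin{defn}
In types B and C, a \emph{chain for $(\rho,\mathbf k,V)$} goes from the
identity to $\sigma_\lambda$. It consists of
\begin{itemize}
\item for $m=l,\dots,1$, a rotating step of shape
$([k_m]\setminus\{j_m\},k_m)$ with parameter $y_m$ and new window
$(y_m,\dots,y_{m+N-1})$; then
\item for $m=1,\dots,l$, a fixed step of the $m$th shape of $V$ with
parameter $1/y_m$ and window $(y_1,\dots,y_N)$.
\end{itemize}
In type A, a \emph{right chain for $V$} goes from the identity to
$\sigma_{\alpha'}$. For $m=a,\dots,l$ it has a step of the $m$th shape of
$V$ with parameter $1/y_m$. This step is
\begin{itemize}
\item rotating, with new window $(1/y_m,1/y_{m-1},\dots,1/y_{m-N+1})$, if
$m\le0$;
\item fixed, with window $(1/y_0,\dots,1/y_{1-N})$, if $m>0$.
\end{itemize}
A \emph{left chain for $U$} goes from $\sigma_{N+1-\alpha}$ to
$\sigma_{\{N-r+1,\dots,N\}}$. For $m=a,\dots,l$ it has a step of the $m$th
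shape of $U$ with parameter $y_m$. This step is
\begin{itemize}
\item fixed, with window $(y_N,\dots,y_1)$, if $m\le0$;
\item rotating, with old window $(y_{m+N-1},\dots,y_m)$, if $m>0$. In this
case it must end with the value $1$ outside the first $r$ positions.
\end{itemize}
\end{defn}

\begin{thm}
\label{T: formula}
Summing over the factorizations of $w$ of rank $r$, we have
\begin{align*}
k^w_\lambda&=\sum_{(U,V)}\Bigl(\sum_{\text{left chains for }U}\wt_r\Bigr)
\Bigl(\sum_{\text{right chains for }V}\wt\Bigr)&&\text{in type A},\\
k^w_\lambda&=\sum_{(\rho,\mathbf k,V)}y^{\mathbf k}
\sum_{\text{chains for }(\rho,\mathbf k,V)}\wt&&\text{in types B and C}.
\end{align*}
\end{thm}

Left chains act on linear functionals. Let $v\in S_N$ be increasing after
position $r$, and let $g$ be a polynomial in $x_1,\dots,x_r$. Define
\[
\eta^b_v(g)=\frac1{b_{v(1)}\cdots b_{v(r)}}\sum_x
\frac{x_1\cdots x_r\;\fG_v(x;b)\;g(x)}
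{\prod_{p=1}^r\prod_{\xi\in b\setminus\{x_1,\dots,x_p\}}\br{x_p/\xi}},
\]
where $x$ ranges over the sequences of $r$ distinct entries of $b$.
By~\eqref{EQ: Pi}, the terms with a given underlying set add up to a value
of $\Pi_r(\fG_v\,g)$, times a factor depending only on that set and on the
set of entries of $b$. So adjointness and Proposition~\ref{P: step} give
\begin{equation}
\label{EQ: eta step}
\eta^b_v\bigl(T_{R,s}(t)^\dagger g\bigr)=\sum\wt_r\cdot\eta^{b'}_{v'}(g)
\qquad(s\le r).
\end{equation}
The next lemma, also proved below, contains the usual duality between
structure sheaves and ideal sheaves on a Grassmannian.

\begin{lem}
\label{L: eta}
The functionals $\eta^b_v$ have the following properties.
\begin{enumerate}
\item If $1\notin v([r])$, then $\eta^b_v$ does not change when we delete
$b_1$ from $b$ and $1$ from $v$, lowering the other entries.
\item If $1\in v([r])$, $r<N$ and $g\in\cP_{N-1}$, then $\eta^b_v(g)=0$.
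\item If $\mu\subseteq[N]$, $|\mu|=r$, $v=\sigma_{N+1-\mu}$ and
$g\in\cP_N$, then $\eta^b_v(g)$ is the coefficient of $\fG_\mu(x;\rev b)$ in
$\Pi_rg$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{T: formula}]
Each operator $T$ or $T^\dagger$ raises a common degree bound in
$x_1,\dots,x_r$ by at most one. By the choice of $N$, all polynomials that
we build with them from $1$ or $P_{[r]}$ lie in $\cP_{N-1}$.

In types B and C, Lemma~\ref{L: word} and adjointness give
\[
\Pi_r\bigl(f_{\rho,\mathbf k}\,g_V(x;1/y)\bigr)=\Pi_r(fP_{[r]}),\qquad
f=T_{R_l,r_l}(1/y_l)\cdots T_{R_1,r_1}(1/y_1)\,f_{\rho,\mathbf k}.
\]
Insert~\eqref{EQ: f} and apply Proposition~\ref{P: step} to one operator at
a time, starting from $1=\fG_{\mathrm{id}}$. By (G3), the expansion obtained
after each operator is an equality of polynomials, and it does not involve
the last entry of the window. We may therefore replace that entry by the
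parameter of the next rotating step. By Corollary~\ref{C: ascents}, the
final expansion of $f$ contains only the symmetric polynomials
$\fG_\mu(x;y)$. Hence $\Pi_r(fP_{[r]})=f$, and the coefficient of
$\fG_\lambda(x;y)$ is the sum of the weights of the chains. Now apply
Proposition~\ref{P: slice} and Lemma~\ref{L: basis}.

In type A, the same argument shows that the right chains compute the
coefficient of $\fG_{\alpha'}(x;1/y_0,1/y_{-1},\dots)$ in
$\Pi_rg_V(x;1/y)$. By Lemma~\ref{L: eta}(3), the coefficient of
$\fG_\alpha(x;y_1,y_2,\dots)$ in $\Pi_rg_U(x;y)$ is $\eta^b_v(g_U)$, where
$b=(y_N,\dots,y_1)$ and $v=\sigma_{N+1-\alpha}$. Write $g_U$ as in
Lemma~\ref{L: word} and apply~\eqref{EQ: eta step} repeatedly. After the
rotating step with parameter $y_m$, Lemma~\ref{L: eta}(2) discards the terms
with $1\in v'([r])$. In the other terms, Lemma~\ref{L: eta}(1) lets us
replace the first entry $y_m$ of the window by $y_{m+N}$, which produces the
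window of the next step. By Corollary~\ref{C: ascents}, we end with terms
$\eta^{b}_{\sigma_\mu}(P_{[r]})$. Since $\Pi_rP_{[r]}=1$,
Lemma~\ref{L: eta}(3) shows that such a term is $1$ if
$\mu=\{N-r+1,\dots,N\}$ and is $0$ otherwise.
\end{proof}

\subsection*{Proofs}
It remains to prove Proposition~\ref{P: step} and Lemma~\ref{L: eta}, and to
deduce the results of \S\ref{S: Intro}. For a marked permutation $(v,J)$
with $k$ marks, define
\[
\fG_{v,J}=\pi_{\sigma_J}\bigl(e_k(t)\,\fG_{v\sigma_J}(x;b)\bigr).
\]
The permutation $v\sigma_J$ lists the marked entries and then the unmarked
ones. The condition on the marks says that
$\ell(v\sigma_J)=\ell(v)+\ell(\sigma_J)$. More generally,
\begin{equation}
\label{EQ: flexible}
\fG_{v,J}=\pi_\theta\bigl(e_k(t)\,\fG_{v\theta}\bigr)\qquad
\text{if }\theta([k])=J\text{ and }\ell(v\theta)=\ell(v)+\ell(\theta).
\end{equation}
Indeed, $\theta=\sigma_J\theta'$ with $\theta'\in S_k\times S_{N-k}$, and
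$\pi_{\theta'}$ commutes with $e_k(t)$. The length condition means that each
pair of values whose order changes from $v$ to $v\theta$ is increasing in
$v$.

\begin{lem}
\label{L: local}
Suppose $i+1\notin J$. Then $\pi_i$ acts on $\fG_{v,J}$ as follows.
\begin{enumerate}
\item If $v(i)>v(i+1)$, it exchanges these entries. A mark travels with its
entry.
\item If $v(i)<v(i+1)$ and $i\notin J$, it multiplies by $-1$.
\item If $v(i)<v(i+1)$ and $i\in J$, it erases the mark in position $i$.
\end{enumerate}
In each case the result is again a marked permutation.
\end{lem}
\begin{proof}
The last claim follows from the definition. If $i\notin J$, then
$\pi_i\pi_{\sigma_J}=\pi_{\sigma_J}\pi_{i'}$ with $i'=\sigma_J^{-1}(i)>k$,
and (G1) gives (1) and (2). If $i\in J$, then
$\pi_i\pi_{\sigma_J}=\pi_{\sigma_{s_iJ}}$, which gives (1).

For (3), let $v\theta$ list the marked entries other than $v(i)$, then
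$v(i)$ and $v(i+1)$, and then the other unmarked entries. Marked entries to
the right of position $i$ exceed $v(i+1)$, and unmarked entries to its left
are smaller than $v(i)$. So~\eqref{EQ: flexible} applies to $\theta$, both
for $J$ and for $J\setminus\{i\}$. We have $\pi_i\pi_\theta=\pi_\theta\pi_k$.
Since $\fG_{v\theta}$ is $s_k$-invariant and $\pi_k\br{x_k/t}=1$,
\[
\pi_i\fG_{v,J}=\pi_\theta\pi_k\bigl(e_k(t)\fG_{v\theta}\bigr)
=\pi_\theta\bigl(e_{k-1}(t)\fG_{v\theta}\bigr)=\fG_{v,J\setminus\{i\}}.\qedhere
\]
\end{proof}

\begin{lem}
\label{L: sort}
$T_{R,s}(t)\fG_v$ is the sum of $\fG_{v',J}$ over the sortings $(v',J)$ of
$v$ with shape $(R,s)$.
\end{lem}
\begin{proof}
By (G1), we may assume $v(k+1)>\dots>v(s)$. Then $e_k(t)D_{(k,s]}\fG_v$ is
the sum over all marked permutations that begin with $v(1),\dots,v(k)$,
marked, followed by the pool in any order. Apply the factors
of~\eqref{EQ: rows} from right to left. We claim that just before the $p$th
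factor, each way of filling the positions after $i_p$ contributes the
following: the entries $v(1),\dots,v(p)$, marked, then the current pool in
every order, then the filled positions.

Let $c=v(p)$. The $p$th factor $\pi_{i_p-1}\cdots\pi_p$ sweeps across the
pool, and we follow it with Lemma~\ref{L: local}. If $c$ exceeds the whole
pool, it reaches position $i_p$ with its mark. If exactly one value $e$ in
the pool exceeds $c$, then $c$ moves until it meets $e$, loses its mark and
stops, and $e$ continues to position $i_p$. In both cases the new pool
occurs once in every order.

Otherwise let $e>e'>c$ be the two largest values in the pool. Pair the
orders of the pool that differ by exchanging $e$ and $e'$. The two orders
give the same marked permutation. The one in which $e'$ comes first has one
extra factor $-1$, arising when $e'$ meets $e$. So these terms cancel.

Finally, a sum over all orders of the pool is a sum over the values in
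positions $i_{p-1}+1,\dots,i_p-1$ and over all orders of the rest. This
proves the claim for $p-1$.
\end{proof}

\begin{lem}
\label{L: unmark}
If $J\ne\varnothing$, then $\fG_{v,J}\equiv\sum\wt\cdot\fG_{v',J'}$, summed
over the unmarking moves from $(v,J)$.
\end{lem}
\begin{proof}
Suppose the smallest marked entry $c$ is the $j$th of the $k$ marked
entries. Let $v''$ list the other marked entries, then $c$, and then the
unmarked entries. By~\eqref{EQ: flexible},
\[
\fG_{v,J}=\pi_{\sigma_J}\pi_j\cdots\pi_{k-1}
\bigl(e_{k-1}(t)\,\br{x_k/t}\,\fG_{v''}\bigr).
\]
By (G5) and (G3),
\[
\br{x_k/t}\,\fG_{v''}\equiv\br{b_c/t}\,\fG_{v''}+(b_c/t)\sum_{I\ne\varnothing}\fG_{v''_I},
\]
where $I$ ranges over the sets of pivot positions in $v''$.
By~\eqref{EQ: flexible}, the first term erases the mark on $c$.

In the term for $I$, position $k$ of $(v''_I,[k-1])$ holds the leftmost
selected pivot, unmarked. By Lemma~\ref{L: local}, the operator
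$\pi_j\cdots\pi_{k-1}$ carries it leftwards past larger marked entries. When
it meets a smaller marked entry it stops, and that entry loses its mark and
is carried on in its place. This is the scan in the definition of the move.
Compared with $v\sigma_J$, each of the first $k$ entries has now weakly
increased. Each later entry has weakly decreased and is unmarked. So
$\pi_{\sigma_J}$ meets only descents, and it returns the first $k$ entries
to the positions $J$.
\end{proof}

\begin{lem}
\label{L: rotate}
Let $b_N=t$ and $b'=(t,b_1,\dots,b_{N-1})$. If the entry $N$ is marked, then
$\fG_{v,J}\equiv0$. Otherwise the mirror image $(\tilde v,\tilde J)$ of the
rotation of $(v,J)$ is a marked permutation, and
$\fG_{v,J}\equiv\fG_{\tilde v,\tilde J}$. Here the right side has variables
$x^\vee$, window $(b')^\vee$ and parameter $1/t$.
\end{lem}
\begin{proof}
Evaluate at a rearrangement $x$ of $b$ with $x_q=t$. Take $\kappa\in S_N$
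with $\kappa(j)=N$. Obtain $\kappa^-$ by deleting $N$, and $\hat\kappa$ by
adding $1$ to all entries modulo $N$. By Lemma~\ref{L: peel} and its mirror
image under (G4), $\fG_{\hat\kappa}(x;b')=0$ if $q<j$, and
$\fG_\kappa(x;b)=0$ if $q>j$. Since $e_k(t)=0$ if $q\le k$, the first claim
follows. If $q=j$, the same lemma gives
\[
\fG_{\hat\kappa}(x;b')=e_{j-1}(t)\,\fG_{\kappa^-}(x\setminus x_j;b),\qquad
\fG_\kappa(x;b)=\prod_{p>j}\br{t/x_p}\;\fG_{\kappa^-}(x\setminus x_j;b).
\]
Therefore
\begin{equation}
\label{EQ: rotate}
e_{j-1}(t)\,\fG_\kappa(x;b)\equiv\prod_{p>j}\br{t/x_p}\;\fG_{\hat\kappa}(x;b'),
\end{equation}
since both sides vanish for $q\ne j$.

Now suppose $N$ is the $i$th unmarked entry. Let $\kappa$ list the $k$
marked entries, then $N$, and then the other unmarked entries.
By~\eqref{EQ: flexible},
$\fG_{v,J}=\pi_{\sigma_J}\pi_{k+i-1}\cdots\pi_{k+1}(e_k(t)\fG_\kappa)$. In
the mirror variables, the right side of~\eqref{EQ: rotate} is the polynomial
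of $\hat\kappa$ with all positions after $j=k+1$ circled.

The mirror image of Lemma~\ref{L: local} applies when the left entry is
uncircled. It exchanges the entries at a descent, and it erases a circle on
the right entry at an ascent. So $\pi_{k+i-1}\cdots\pi_{k+1}$ erases the
circles on the left-to-right maxima of the formerly unmarked entries, and
shifts these entries as in the definition of rotation. Compared with
$v\sigma_J$, and counting $N$ as the smallest value now, no entry after
position $k$ has increased. Hence $\pi_{\sigma_J}$ meets only descents, and
it returns the first $k$ entries to the positions $J$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P: step}]
Part (1) follows from Lemmas~\ref{L: sort}, \ref{L: unmark}
and~\ref{L: rotate}.

For (2), consider a sequence of unmarking moves, and place a \emph{cut}
after an arbitrary position $q\ge0$. Multiply the weight of each move by the
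ratio of the values of $\prod_{p\le q}b_{v(p)}$ after and before it. The
weight is unchanged unless the smallest marked entry $c$ crosses the cut. In
that case exactly one entry $c'$ crosses from right to left, and the weight
$b_c/t$ becomes $b_{c'}/t$. Say that the move \emph{uses} $c$ in the first
case and $c'$ in the second.

No value is used twice. The successive entries $c$ increase, and a move
involves no entry smaller than $c$. An entry $c'$ is unmarked and to the
left of the cut after it is used. Unmarked entries stay unmarked and move
only to the left. Taking $q=0$ proves the claim for $\wt$ in both kinds of
step. Sorting preserves the set of the first $r$ entries, so $q=r$ proves it
for $\wt_r$ in a fixed step.

In a rotating step, the rotation multiplies $\prod_{p\le r}b_{v(p)}$ either
by $1$ or by $t/b_c$, where $c$ is an uncircled entry that has left the
first $r$ positions. The rest of the twist is that of the cut $q=N-r$ in the
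mirror image. There $c$ corresponds to an unmarked entry to the left of the
cut, so it is never used. The entry corresponding to $t$ is also unmarked,
so it can only contribute the factor $t/t=1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L: eta}]
(1) Here $v(r+1)=1$, and $\fG_v$ involves only $x_1,\dots,x_r$. By
Lemma~\ref{L: peel}, $\fG_v=e_r(b_1)\fG_{v'}(x;b_2,\dots,b_N)$. The factor
$e_r(b_1)$ kills the terms in which $x$ contains $b_1$, and it cancels the
denominators with $\xi=b_1$ in the others.

(2) Write $\fG_v=\pi_\theta\fG_{v\theta}$, where $\theta\in S_r$ and
$v\theta$ decreases on $[r]$. By adjointness we may move $\pi_\theta$ onto
$g$, which stays in $\cP_{N-1}$. Since $v\theta(r)=1$, the polynomial
$\fG_{v\theta}$ does not involve $x_r$. Fix $x_1,\dots,x_{r-1}$. The sum
over $x_r$ is then a multiple of
$\sum_\xi g|_{x_r=\xi}\big/\prod_{\xi'\ne\xi}(\xi-\xi')$, taken over $N-r+1$
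values. This is zero because $g$ has degree less than $N-r$ in $x_r$.

(3) Write $b=(y_N,\dots,y_1)$. Since $\fG_v$ is symmetric, $\eta^b_v(g)$
depends only on $\Pi_rg$. By (G2), it suffices to show that
$\eta^b_v(P_\nu(x;y))$ is $1$ for $\nu=\mu$ and $0$ for all other
$r$-subsets $\nu\subseteq[N]$. We use induction on $N$. If $N\notin\mu$,
delete $y_N$ by (1). Then either $N\in\nu$ and every term vanishes, or
induction applies. If $N\in\mu\setminus\nu$, apply (2). If
$N\in\mu\cap\nu$, only terms with $x_1=y_N$ survive. The factors of $P_\nu$
involving $x_1$ cancel the denominator for $p=1$, and Lemma~\ref{L: peel}
with $k=0$ reduces the sum to the case $(N-1,r-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T: main}]
Apply Proposition~\ref{P: step}(2) to the step with index $m$. In types B
and C, a rotating step uses roots $y_m/y_j$ with $j>m$, and a fixed step
uses roots $y_my_j$. In a left chain, the step uses $y_j/y_m$ with
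$m\le0<j$, or $y_m/y_j$ with $0<m<j$. In a right chain, it uses $y_j/y_m$
with $j<m\le0$, or $y_m/y_j$ with $j\le0<m$. So each root is available to at
most as many steps as its multiplicity. Also $y^{\mathbf k}$ is $1$ in type
C and has degree at most $r$ in type B.

It remains to restrict the variables. We use the following observation.
Suppose a variable appears in the roots used by a sum of weights, but only
in numerators or only in denominators. Then the sum depends on that
variable, since it is strictly monotone in it wherever all these roots
exceed $1$.

Each chain consists of a run of fixed steps and a run of rotating steps. Let
$v$ be the permutation between the two runs. An unmarking move changes the
set of the first $r$ entries only by replacing an entry with a larger one.
So during the fixed run these entries are at most $\max\lambda\le n$ in
types B and C, at most $\max\alpha'\le1-a$ in a right chain, and at least
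$N+1-n$ in a left chain. Hence the window entries used in fixed steps
involve only $y_a,\dots,y_n$.

By the proof of Lemma~\ref{L: word},
$g=T_{R_1,r_1}(t_1)^\dagger\cdots T_{R_l,r_l}(t_l)^\dagger P_{[r]}$ is a sum
of the form~\eqref{EQ: g} over permutations in $S_n$. It therefore does not
involve $t_m$ for $m>n$. In types B and C and for right chains, regard the
parameters $t_m$ of the fixed run as independent of its window $b$. The sum
over the fixed runs from $v$ is a coefficient of $\Pi_r(\fG_v(x;b)\,g)$. By
the observation, no root used contains a parameter $t_m$ with $m>n$.

In these same cases, the sum over the rotating runs ending at $v$ is the
coefficient of $\fG_v(x;b)$ in a polynomial whose coefficients involve only
$y_a,\dots,y_n$. Since $v$ lies in $S_n$, respectively $S_{1-a}$, fact (G3)
shows that this coefficient involves only those variables too. For left
chains, the sum over the rotating runs from $v$ is $\eta^b_v(g)$ with $t=y$.
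By Lemma~\ref{L: eta}(1), it involves only $y_1,\dots,y_n$. Every root in a
rotating run has the form $y_i/y_j$ with $i<j$. Apply the observation to the
largest and to the smallest index that occurs.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C: main}]
(1) Consider one term of Theorem~\ref{T: formula}. Draw a bipartite graph
with an edge from a left vertex $i$ to a right vertex $j$ for each repeated
root $y_i/y_j$, or $y_iy_j$ with $i<j$. Such a root is used by the fixed
steps with indices $i$ and $j$, so every vertex has degree at most $r$. By
K\H{o}nig's theorem, the edges can be properly colored with colors
$c\in[r]$. In one of the two factors that use a root of color $c$, write
that root as
\[
(y_i/y_{n+c})(y_{n+c}/y_j)\qquad\text{or}\qquad(y_i/y_{n+c})(y_jy_{n+c}).
\]
The new roots are distinct, and by Theorem~\ref{T: main} they did not occur
before. Now expand using
$\br{\gamma\gamma'}=\br{\gamma}+\gamma\br{\gamma'}$ and
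$\gamma=1+\br{\gamma}$.

(2) The generating function of these polynomials is $A_a(y)^{-1}F$ times a
factor free of the symmetric variables. The coproduct replaces $F$ by a
product $F'F''$ of two copies. Insert $A_a(y)A_a(y)^{-1}$ between them. As
in~\cite{LLS2}, this shows that the coproduct coefficient indexed by $w$ and
$(\lambda,v)$ is $\sum_{u\circ v=w}k^u_\lambda$.

(3) Substitute $1+\beta y_i$ for $y_i$ and $1+\beta z_i$ for $z_i$. Then
$\beta^{-\ell(w)}G_w$ tends to the double Stanley function as $\beta\to0$.
The limits of the Grassmannian functions are linearly independent, so
$k^w_\lambda=\beta^{\ell(w)-|\lambda|}(j^w_\lambda+O(\beta))$. A term with
$e$ brackets becomes $\beta^e$ times the stated product of linear forms,
plus higher powers of $\beta$. These leading terms cannot cancel, and the
claim follows.
\end{proof}

\end{document}
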